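# Complete hyperbolicity of weakly minimally convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinovec Drnovšek and Forstnerič proved that bounded strongly minimally convex domains are complete for the minimal metric. We show that a bounded domain in $\mathbb R^3$ with $C^2$ boundary is complete if and only if its boundary has nonnegative mean curvature. The corresponding characterization holds in every dimension for real-analytic boundaries. We also show that an arbitrary minimally convex domain in $\mathbb R^n$ is hyperbolic if and only if it contains no affine 2-plane.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a domain and $\delta=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$. A *disc* in $\Omega$ is a conformal harmonic map $f:\mathbb D\to\Omega$, possibly branched. The *minimal metric* of Forstnerič and Kalaj [FK] is
$$g_\Omega(x,\xi)=\inf\{1/r>0:\ f\text{ is a disc in }\Omega,\ f(0)=x,\ \partial_1f(0)=r\xi\},$$
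where $\partial_1$ is the derivative along the real axis. Its integrated pseudodistance is $\rho_\Omega$. The domain is *(complete) hyperbolic* if $\rho_\Omega$ is a (complete) distance.

A $C^2$ function is *minimal plurisubharmonic* (MPSH) if the sum of any two eigenvalues of its Hessian is nonnegative. Its composition with any disc is then subharmonic. A domain is *minimally convex* if it has a smooth MPSH exhaustion function.

For a bounded $C^2$ domain with interior principal curvatures $\nu_1\le\dots\le\nu_{n-1}$, minimal convexity means $\nu_1+\nu_2\ge0$ [AFL, Theorem 8.1.13]. The domain is *strongly* minimally convex if $\nu_1+\nu_2>0$.

### Previous results

Drinovec Drnovšek and Forstnerič [DF] proved the following.

* Bounded strongly minimally convex domains are complete hyperbolic (Theorem 9.2). Completeness fails if $\nu_1+\nu_2<0$ somewhere (Remark 9.3).
* A convex domain is hyperbolic, equivalently complete hyperbolic, if and only if it contains no 2-plane (Theorem 5.1).
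* A domain with a negative MPSH exhaustion function is hyperbolic (Theorem 7.9).

They asked whether embedded minimal surfaces in $\mathbb R^3$ lie at infinite distance (Problem 12.4), and whether bounded minimally convex domains with smooth boundary are complete (Problem 12.5).

The later completeness results known to me assume strong minimal convexity or flatness. The strongly minimally convex theory was refined in [Fi, FN] and extended to Riemannian manifolds in [GS]. Poirot [P] treated totally geodesic hypersurfaces.

For unbounded domains, Forstnerič [Fo] excluded parabolic minimal surfaces from minimally convex domains whose boundary is $C^2$, has positive reach, and is not 2-flat near infinity. Colding and Minicozzi [CM] showed that the square root of the distance to one minimal surface in $\mathbb R^3$ is superharmonic on another.

For the Kobayashi metric, Edigarian [E] proved completeness of bounded pseudoconvex domains with real-analytic or smooth finite type boundary. He also constructed an incomplete bounded pseudoconvex domain in $\mathbb C^3$ with $C^\infty$ boundary.

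### New results

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be a bounded domain with $C^2$ boundary. Assume that $n=3$, or that $b\Omega$ is real-analytic near every point where $\nu_1+\nu_2=0$. Then $\Omega$ is complete hyperbolic if and only if $\nu_1+\nu_2\ge0$ on $b\Omega$. In that case, for fixed $x_0\in\Omega$ and all $x$ near $b\Omega$,*
$$\rho_\Omega(x_0,x)\ge c\log\log\frac1{\delta(x)}-C .$$

This strictly extends the completeness theorem of [DF] in every dimension. The main case is $n=3$, where it solves Problem 12.5 with only $C^2$ regularity and no finite type condition. I do not settle that problem for general $C^\infty$ boundaries when $n\ge4$.

**Theorem B.** *Let $\Sigma$ be an embedded minimal surface, closed in a bounded domain $\Omega\subset\mathbb R^3$. Every path in $\Omega\setminus\Sigma$ that clusters at a point of $\Sigma$ has infinite $g_{\Omega\setminus\Sigma}$-length. If $\Omega$ is complete hyperbolic, so is each component of $\Omega\setminus\Sigma$.*

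This answers Problem 12.4. For incomplete $\Omega$ the formulation with paths is necessary. For example, let $\Sigma$ be a flat open disc and $\Omega$ a large ball with the rim of $\Sigma$ removed. Discs parallel to $\Sigma$ then give bounded sequences converging to points of $\Sigma$.

A connected conformal surface is *parabolic* if every positive superharmonic function on it is constant.

**Theorem C.** *For any minimally convex domain $\Omega\subset\mathbb R^n$, with no boundedness or regularity assumption, the following are equivalent:*

1. *$\Omega$ is hyperbolic.*
2. *Every conformal harmonic map from a parabolic surface to $\Omega$ is constant.*
3. *$\Omega$ contains no affine 2-plane.*

*If these conditions fail, $\Omega$ is congruent to $\mathbb R^2\times\Omega'$ with $\Omega'$ convex.*

In particular, every nonconvex minimally convex domain is hyperbolic. Since a domain in $\mathbb R^3$ bounded by a minimal surface is minimally convex [ADFL, Corollary 2.8], both sides of any connected, nonplanar, properly embedded minimal surface are hyperbolic.

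**Conventions.** We write $\mathbb D_r=\{|\zeta|<r\}$. The positive constants $c,C$ never depend on the disc or base point under consideration. For a disc $f$, put $\lambda=|\partial_1f|$. The function $\log\lambda$ is subharmonic because $\partial f$ is holomorphic.

We use the following consequence of the definition of $g_\Omega$. If $\psi$ is $C^1$ and $|\partial_1(\psi\circ f)(0)|\le L$ for all discs in $\Omega$ centred at $x$, then $|d\psi_x(\xi)|\le Lg_\Omega(x,\xi)$.

## 2. Facts from planar potential theory

**Potentials.** Suppose $0\le q\le C$ and $\int q\,dA\le m\le1/2$. Splitting the integrals at $|z-a|=\sqrt m$ gives
$$\int\frac{q(a)}{|z-a|}\,dA(a)\le C\sqrt m,\qquad \int q(a)\log^+\frac1{|z-a|}\,dA(a)\le Cm\log\frac1m. \tag{2.1}$$

If $W$ is bounded and supported in $\overline{\mathbb D}$, its convolutions with $1/\zeta$ and $\log|\zeta|$ are bounded on $\overline{\mathbb D}$ by $C\|W\|_\infty$. They have modulus of continuity $C\|W\|_\infty t\log(1/t)$ for $t\le1/2$. We call this the *log-Lipschitz estimate*.

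**Positive superharmonic functions.** Let $v\in C^2(\mathbb D_4)$ satisfy $v>0$ and $-C\le\Delta v\le0$. Suppose $b=\min_{\overline{\mathbb D}}v$ is small. Then
$$\int_{\mathbb D_3}|\Delta v|\le Cb,\qquad \|v\|_{L^3(\mathbb D)}\le Cb,\qquad \max_{\overline{\mathbb D}}v\le Cb\log\frac1b, \tag{2.2}$$
$$|\nabla v(\zeta)|\le C\Big(\frac bt+t\sup_{|\zeta'-\zeta|<t}|\Delta v(\zeta')|\Big)\qquad(|\zeta|\le1,\ 0<t\le1). \tag{2.3}$$

Indeed, the Riesz decomposition writes $v$ as the Green potential in $\mathbb D_4$ of $1_{\mathbb D_3}|\Delta v|$, plus a nonnegative function harmonic on $\mathbb D_3$. Evaluation at the minimum point gives the first bound. Harnack's inequality then shows that
$$v+\frac1{2\pi}\log|\cdot|*(1_{\mathbb D_3}|\Delta v|)$$
has $C^1(\overline{\mathbb D})$-norm at most $Cb$. The remaining bounds follow from Young's inequality, from (2.1), and by splitting the differentiated integral at distance $t$.

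**Beurling's estimate.** For $0<r<1$ there is $\theta(r)>0$, with $\theta(r)\to1$ as $r\to0$, such that the following holds. Suppose $\varphi\le0$ is subharmonic on $\mathbb D$, $e^\varphi$ is continuous, and each circle $|\zeta|=t$, $r<t<1$, contains a point where $\varphi\le-1$. Then
$$\varphi\le-\theta(r)\quad\text{on }\overline{\mathbb D}_r. \tag{2.4}$$
This follows from Beurling's projection theorem [A, Chapter 3]. One may take for $\theta(r)$ the harmonic measure of the slit $[r,1)$ seen from $-r$.

## 3. Reduction to a local estimate

Let $S$ be a cooriented $C^2$ hypersurface through $p$ with $\nu_1+\nu_2\ge0$. Take a small ball $B=B(p,r_0)$, with $r_0<1/e$. Near $\overline B$, the signed distance $\delta$ to $S$ is $C^2$ and the nearest-point projection $\Pi$ is $C^1$. Put
$$B^+=B\cap\{\delta>0\},\qquad B'=B(p,r_0/4),\qquad u=\frac{1-e^{-A\delta}}A .$$
Thus $u\asymp\delta$ on $B^+$.

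The eigenvalues of $-e^{A\delta}\operatorname{Hess}u$ are $A$ and the numbers $\nu_i/(1-\delta\nu_i)\ge\nu_i$. Fix $A$ so large that $-u$ is MPSH on $B^+$.

Let $f$ be a disc in $B^+$. After replacing $f(\zeta)$ by $f(c\zeta)$, the Cauchy estimates allow us to assume that $f$ is defined on $\mathbb D_4$ with bounded second derivatives, and that $\lambda\le1$ is 1-Lipschitz there. We call such a disc *normalized*. For $v=u\circ f$ we then have
$$-C\lambda^2\le\Delta v\le0,$$
so (2.2) and (2.3) apply when $v(0)$ is small.

**Proposition 3.1.** *Assume that* (a) *$\nu_1+\nu_2>0$ at $p$, or* (b) *$S$ is real-analytic, or* (c) *$n=3$. If $B$ is small, every path in $B^+\cap B'$ from $x$ to $y$, of $g_{B^+}$-length $L$, satisfies*
$$\log\log\frac1{u(y)}-\log\log\frac1{u(x)}\le C(1+L).$$

It suffices to consider paths on which $u\le\varepsilon_0$, for a fixed small $\varepsilon_0$. Indeed, the claim is trivial if $u(y)\ge\varepsilon_0$. Otherwise, discard the part of the path before its last point with $u=\varepsilon_0$, if there is one.

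*Proof in case* (a). For large $A$ we have $-\Delta v\ge c\lambda^2$. By (2.2) and subharmonicity of $\lambda^2$, we get $\lambda^2\le Cb$ on $\mathbb D$. Hence (2.3) gives $|\nabla v(0)|\le Cv(0)$, which is the estimate of [DF]. Integrate it along the path. ∎

*Proof in case* (b). We use polynomials of logarithmic degree and Bernstein's inequality, as Edigarian [E] does in the complex setting.

Bounded harmonic maps extend holomorphically, with uniform bounds, to a fixed neighbourhood of $0$ in the complexification of $\mathbb R^2$. Since $u$ is real-analytic, the same holds for $\Delta v$.

Put $\varepsilon=v(0)$ and $k=\lceil\log(1/\varepsilon)\rceil$. After another fixed rescaling of $\zeta$, the Taylor polynomial $T$ of $\Delta v$ of degree $k$ satisfies $|T-\Delta v|\le C\varepsilon$ on $\mathbb D_3$. Thus $\int_{[-2,2]^2}|T|\le C\varepsilon$ by (2.2).

For a polynomial $P$ of degree at most $k$ in one variable, Bernstein's inequality applied to a primitive gives
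$$\max_{[-1,1]}|P|\le Ck\int_{-2}^2|P|.$$
Applying this in each variable, we obtain $|\Delta v|\le Ck^2\varepsilon$ on $\mathbb D$. Now (2.3) with $t=1/k$ gives $|\nabla v(0)|\le C\varepsilon\log(1/\varepsilon)$. Integrate along the path. ∎

Case (c) is proved in Section 4.

*Proof of Theorem A from Proposition 3.1.* Necessity is [DF, Remark 9.3]. Suppose that $\nu_1+\nu_2\ge0$.

Since $\Omega$ is bounded, the Cauchy estimates give $g_\Omega(x,\xi)\ge c|\xi|$. They also show that a disc in $\Omega$ centred in $B^+\cap B'$ maps $\mathbb D_c$ into $B$, and hence into $B^+$. Therefore
$$g_{B^+}\le Cg_\Omega\quad\text{on }B^+\cap B'. \tag{3.1}$$

Cover $b\Omega$ by finitely many balls $B'$ to which Proposition 3.1 applies. There is $c_1>0$ such that every path of $g_\Omega$-length at most $c_1$ lies in one of these balls or in a fixed compact subset of $\Omega$. Along such a path, $\log\log(e\operatorname{diam}\Omega/\delta)$ increases by at most $C$.

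Subdividing an arbitrary path proves the distance estimate. Thus $\rho_\Omega$-bounded sets are relatively compact in $\Omega$, and $\Omega$ is complete. ∎

## 4. Dimension three

Near $S$, a disc projects almost holomorphically to $S$. Its height $v$ is almost a potential of the pulled-back mean curvature. The difficulty is that curvature concentrated near the centre of the disc can make $|\nabla v|$ much larger than $v$. We cancel this effect by adding to $u$ the logarithmic potential of a suitable portion of the curvature.

Put $H=\nu_1+\nu_2\ge0$. The induced metric of $S$ is $C^1$, so $S$ has a $C^1$ isothermal coordinate $z$ near $p$, by the Korn–Lichtenstein theorem [Ch]. Let $Z=z\circ\Pi$.

After shrinking $B$ and scaling $z$, we have $|Z|<1/4$ on $\overline B$. Choose a continuous function $q\ge0$, supported in $\mathbb D_{1/4}$, such that $\mu=q\,dA$ satisfies
$$2\pi\mu=z_*(H\,dA_S)\quad\text{on }Z(\overline B).$$

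### 4.1. A normal form for discs

**Lemma 4.1.** *There is $c_0>0$ with the following property. Let $f_0$ be a disc in $B^+$ with $u(f_0(0))$ sufficiently small. For one of the discs $f(\zeta)=f_0(c_0\zeta)$ and $f(\zeta)=f_0(c_0\bar\zeta)$, put*
$$v=u\circ f,\qquad G=Z\circ f,\qquad J=|\partial G|^2-|\bar\partial G|^2 .$$
*Then there are $b>0$ and $E\in C^1(\overline{\mathbb D})$ such that, on $\overline{\mathbb D}$,*
$$v\ge b,\qquad |\bar\partial G|\le Cb^{2/3},\qquad |E|+|\nabla E|\le b/4,$$
*and $\Delta(v-E)=-2\pi q(G)|J|$ in the sense of distributions on $\mathbb D$.*

*Proof.* First normalize the disc. Put $b=\min_{\overline{\mathbb D}}v$ and $\omega=\lambda^2v+|\nabla v|^2$.

At an immersion point with unit normal $N$,
$$\Delta(\delta\circ f)=\lambda^2\big(\Delta\delta-\operatorname{Hess}\delta(N,N)\big).$$
Here $\Delta\delta=-H\circ\Pi+O(\delta)$, and $\operatorname{Hess}\delta$ annihilates $\nabla\delta$. Also,
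$$1-(N\cdot\nabla\delta)^2=|\nabla(\delta\circ f)|^2/\lambda^2.$$
It follows that $\Delta v=-\lambda^2H(\Pi\circ f)+O(\omega)$.

The differential $d\Pi$ is the orthogonal projection onto $(\nabla\delta)^\perp$, followed by a map $I+O(\delta)$. Up to factors $1+O(v)$, the singular values of $d(\Pi\circ f)$ are therefore
$$\lambda\qquad\text{and}\qquad\big(\lambda^2-|\nabla(\delta\circ f)|^2\big)^{1/2}.$$
Their product is $\lambda^2+O(\omega)$ and their difference is $O(\omega/\lambda)$. Since $z$ is conformal, we obtain
$$\Delta v=-2\pi q(G)|J|+\eta,\qquad |\eta|\le C\omega, \tag{4.1}$$
$$|\partial G|+|\bar\partial G|\asymp\lambda,\qquad \min(|\partial G|,|\bar\partial G|)\le C\omega/\lambda. \tag{4.2}$$
At branch points $dG$ and $\Delta v$ vanish, and we interpret $\omega/\lambda$ as $0$.

Apply (2.3) with $t=b^{1/2}$ and with $t=b^{1/4}$. On $\overline{\mathbb D}$ this gives
$$|\nabla v|\le Cb^{1/2},\qquad |\nabla v|\le C(b^{3/4}+b^{1/4}\lambda^2).$$
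Multiply the second inequality by $|\nabla v|/\lambda\le1$ and use the first. The result is $|\nabla v|^2/\lambda\le Cb^{3/4}$. Together with (2.2), this yields
$$\|\eta\|_{L^3(\mathbb D)}\le Cb,\qquad \min(|\partial G|,|\bar\partial G|)\le Cb^{3/4}. \tag{4.3}$$
In particular, for small $b$, the Jacobian $J$ has no zeros in $U=\{\zeta\in\mathbb D:\lambda>b^{7/10}\}$.

Fix a small $r$ with $\frac7{10}\theta(r)\ge\frac23$. We claim that $J$ has only one sign on $\overline{\mathbb D}_r\cap\{\lambda>b^{2/3}\}$. Otherwise two distinct components of $U$ meet this set. By the maximum principle for $\lambda$, both components reach $\partial\mathbb D$. Every circle $|\zeta|=t$, $r<t<1$, meets both of them, and so contains a point where $\lambda\le b^{7/10}$. Applying (2.4) to a multiple of $\log\lambda$ gives $\lambda\le b^{2/3}$ on $\overline{\mathbb D}_r$, a contradiction.

After conjugating $\zeta$ if necessary, this sign is positive. Then (4.2) and (4.3) give $|\bar\partial G|\le Cb^{2/3}$ on $\overline{\mathbb D}_r$.

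Finally, replace $f(\zeta)$ by $f(r\zeta)$, keeping the same number $b$. The new error in (4.1) satisfies $\|\eta\|_{L^3(\mathbb D)}\le Cr^{4/3}b$. By Hölder's inequality,
$$E=\frac1{2\pi}\log|\cdot|*(1_{\mathbb D}\eta)$$
has $C^1(\overline{\mathbb D})$-norm at most $Cr^{4/3}b$. This is at most $b/4$ if $r$ was fixed small enough. ∎

*Proof of Theorem B.* Take $S=\Sigma$ near $p$, with either coorientation, and $q=0$. Then $v-E$ is positive and harmonic, so $|\nabla v(0)|\le Cv(0)$. The localization (3.1) also holds for $\Omega\setminus\Sigma$. Hence, near $p$ and on either side of $\Sigma$,
$$g_{\Omega\setminus\Sigma}(x,\xi)\ge c\,|d\delta_x(\xi)|/\delta(x).$$
A path of finite length has finite Euclidean length. If it clustered at $p$, it would converge to $p$, contradicting this estimate.

A Cauchy sequence in a component of $\Omega\setminus\Sigma$ has a subsequence lying on a path of finite length. If $\Omega$ is complete, the sequence has a limit in $\Omega$. By what was just proved, that limit is not in $\Sigma$. ∎

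### 4.2. A corrected height

For $x\in B^+$ and $r>0$, put
$$n_x(r)=\mu\{a:|a-Z(x)|<r\},\qquad N_x(r)=\int\log^+\frac r{|a-Z(x)|}\,d\mu(a).$$
Both functions are continuous and nondecreasing in $r$, and tend to $0$ as $r\to0$. Let $R(x)$ be the largest $r\in(0,1]$ such that
$$N_x(r)+4n_x(r)\le u(x).$$
Define
$$m(x)=n_x(R(x)),\qquad \beta(x)=u(x)-N_x(R(x)).$$
Then
$$\beta(x)\ge4m(x),\quad\text{with equality if }R(x)<1. \tag{4.4}$$
When $u(x)$ is small, (2.1) and the bound $m\le CR^2$ give
$$0<\beta\le u\le C\beta\log(1/\beta),\qquad R\ge c\sqrt\beta. \tag{4.5}$$

Now fix $x\in B^+$ with $u(x)\le\varepsilon_0$. Write $R,m,\beta$ for the values at $x$, and put
$$\ell=\log(1/\beta),\qquad D=\{a:|a-Z(x)|<R\},$$
$$\phi(z)=\int_D\log\frac{|z-a|}R\,d\mu(a),\qquad F=u+\phi\circ Z.$$
Thus $F(x)=\beta$. The function $\phi$ is subharmonic and $C^1$. By (2.1) and (4.5),
$$|\nabla\phi|\le C\sqrt\beta,\qquad |\phi|\le C\ell\beta\qquad\text{on }\mathbb D. \tag{4.6}$$
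Define
$$\Psi=(Z/R,\ F/\beta):B\to\mathbb C\times\mathbb R,\qquad Q=\{y\in B^+:|\Psi(y)-\Psi(x)|<1/4\}.$$

**Lemma 4.2.** *For $y\in Q$ we have $\beta/2\le u(y)\le C\ell\beta$ and $\beta(y)\ge\beta/3$.*

*Proof.* The bounds on $u(y)$ follow from $|F(y)-\beta|<\beta/4$, from $\phi(Z(y))\le m\log(5/4)\le\beta/4$, and from (4.6).

If $R(y)\ge2R$, then $R<1$ and $m(y)\ge m$. Thus $\beta(y)\ge4m=\beta$ by (4.4).

Suppose $R(y)<2R$. Split the integral $N_y(R(y))$ into its parts over $D$ and over the complement of $D$. On the complement, $|a-Z(y)|\ge3R/4$. Hence
$$N_y(R(y))\le\int_D\log\frac{2R}{|a-Z(y)|}\,d\mu(a)+m(y)\log\frac83\le-\phi(Z(y))+m+m(y).$$
Therefore
$$\tfrac34\beta<F(y)\le\beta(y)+m+m(y)\le\tfrac54\beta(y)+\tfrac14\beta,$$
which proves the claim. ∎

### 4.3. The main estimate

**Lemma 4.3.** *If $\varepsilon_0$ is small, every disc $f$ in $B^+$ with $f(0)\in Q$ satisfies*
$$|\Psi(f(s))-\Psi(f(0))|\le C\ell s\qquad\text{for }s=\beta^4.$$

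*Proof.* Put the disc in the form of Lemma 4.1. Since $s$ is real, this only replaces $s$ by $\beta^4/c_0$. We have $b\le u(f(0))\le C\ell\beta$, so
$$|\bar\partial G|\le\kappa:=\beta^{3/5}.$$
By (4.5), $\kappa/R\to0$ as $\beta\to0$.

**Step 1: a holomorphic map and a superharmonic function.** Let
$$T=\frac1{\pi\zeta}*(1_{\mathbb D}\bar\partial G),\qquad G_0=G-T.$$
Then $G_0$ is holomorphic on $\mathbb D$ and continuous on $\overline{\mathbb D}$. The log-Lipschitz estimate gives
$$|T|\le C\kappa,\qquad |T(s)-T(0)|\le C\kappa\ell s. \tag{4.7}$$
In particular, $|G_0|<1/2$.

We use the distributional identity
$$\Delta(\phi\circ G)=(\Delta\phi)(G)\,J+8\operatorname{Re}\partial\big(\phi_z(G)\,\bar\partial G\big). \tag{4.8}$$
For smooth $\phi$ and $G$ this is a direct computation. It extends to $G\in C^1$ by approximation. To obtain it for our $\phi$, use mollifications. They converge in $C^1$, and their Laplacians converge boundedly to $2\pi1_Dq$ away from $\partial D$. This suffices because $J=0$ almost everywhere on $G^{-1}(\partial D)$, by the area formula.

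Since $0\le|J|-J\le2\kappa^2$, equations (4.6) and (4.8) give
$$\Delta(\phi\circ G)=2\pi(1_Dq)(G)|J|+W_0+\operatorname{Re}\partial W_1,\qquad |W_0|+|W_1|\le C\beta^{11/10}.$$
Extend $W_0,W_1$ by zero outside $\mathbb D$, and let $E_1=\frac1{2\pi}\log|\cdot|*(W_0+\operatorname{Re}\partial W_1)$. For small $\beta$, the log-Lipschitz estimate, (4.6) and (4.7) give
$$|E_1|+|\phi\circ G-\phi\circ G_0|\le\beta,\qquad |E_1(s)-E_1(0)|\le\beta\ell s. \tag{4.9}$$

The function
$$h=F\circ f-E-E_1=v-E+\phi\circ G-E_1$$
is continuous on $\overline{\mathbb D}$ and satisfies $\Delta h=-2\pi(1_{\mathbb C\setminus D}\,q)(G)|J|$. Thus $h$ is superharmonic on $\mathbb D$ and harmonic on $G^{-1}(D)$.

Let $P$ be the harmonic function on $\mathbb D$ with boundary values $\phi\circ G_0$. By subharmonicity and (4.6),
$$P\ge\phi\circ G_0,\qquad |P|+|\nabla P|\le C\ell\beta\qquad\text{on }\overline{\mathbb D}_{1/2}. \tag{4.10}$$
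Put
$$w=h-P-\tfrac34b+\beta.$$
Since $v-E\ge\frac34b$, (4.9) gives $w\ge0$ on $\partial\mathbb D$. The minimum principle gives $w\ge0$ on $\mathbb D$. Also $h(0)\le\frac54\beta+\frac14b+\beta$, so
$$0\le w(0)\le4\beta-P(0). \tag{4.11}$$

**Step 2: the tangential component.** We claim that
$$|G_0'|\le C\ell R\quad\text{on }\mathbb D_{1/(2\ell)}. \tag{4.12}$$
This is clear if $R=1$. If $R<1$, then $\beta=4m$, and (4.11) gives $P(0)\le16m$.

Let $I(a)$ be the mean of $\log|G_0-a|$ over $\partial\mathbb D$. By Fubini's theorem,
$$P(0)=\int_D\big(I(a)-\log R\big)\,d\mu(a).$$
Since $\mu(D)=m>0$, some $a\in D\cap\operatorname{supp}\mu$ has $I(a)\le\log R+16$. The function $\log|G_0-a|$ is negative and subharmonic. The lower bound for the Poisson kernel therefore gives
$$\log|G_0(\zeta)-a|\le\frac{1-|\zeta|}{1+|\zeta|}\,I(a)\le(1-2|\zeta|)\log R+16 .$$
Since $\log(1/R)\le C\ell$, we get $|G_0-a|\le CR$ on $\mathbb D_{1/\ell}$. The Cauchy estimate proves (4.12).

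Together with (4.7), this gives
$$|G(s)-G(0)|\le C\ell Rs. \tag{4.13}$$
Since $|G(0)-Z(x)|<R/4$, it also gives $G(\mathbb D_{c/\ell})\subset D$.

**Step 3: the height component.** Let $\sigma\le1/2$ be the largest radius with $G(\mathbb D_\sigma)\subset D$. By Step 2, $\ell\sigma\ge c$. We claim that
$$-P(0)\le C\ell\sigma\beta. \tag{4.14}$$
If $\sigma=1/2$, this follows from (4.10).

Otherwise $|G-Z(x)|$ takes every value in $[R/2,R]$ on $\overline{\mathbb D}_\sigma$. Uniformly for $a\in D$,
$$\frac2R\int_{R/2}^R\log\frac{\big|\,t-|a-Z(x)|\,\big|}R\,dt\ge-C .$$
Integrating over $D$ against $\mu$, we find $t\in[R/2,R]$ such that $\phi\ge-Cm$ on the whole circle $|z-Z(x)|=t$. Choose $\zeta_0\in\overline{\mathbb D}_\sigma$ with $G(\zeta_0)$ on this circle. By (4.9) and (4.10),
$$P(\zeta_0)\ge-C\beta,\qquad P(0)\ge-C\beta-C\ell\beta\sigma.$$
Since $\ell\sigma\ge c$, this proves (4.14).

By (4.11) and (4.14), $w(0)\le C\ell\sigma\beta$. The function $w$ is nonnegative and harmonic on $\mathbb D_\sigma$. Harnack's inequality therefore gives
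$$|\nabla w|\le C\ell\beta\quad\text{on }\mathbb D_{\sigma/2}.$$
Now $F\circ f=w+P+E+E_1+\text{const}$, with $|\nabla E|\le C\ell\beta$, and $s<\sigma/2$. Using (4.9) and (4.10), we conclude that
$$|F(f(s))-F(f(0))|\le C\ell\beta s.$$
With (4.13), this proves the lemma. ∎

### 4.4. Proof of Proposition 3.1(c)

We first turn Lemma 4.3 into an infinitesimal estimate by averaging over translated discs.

The map $\Psi$ is $C\beta^{-1}$-Lipschitz on $B$. Let $\widetilde\Psi$ be its mollification at scale $\beta^2$. On $B(p,r_0/2)$,
$$|\widetilde\Psi-\Psi|\le C\beta,\qquad |\nabla^2\widetilde\Psi|\le C\beta^{-3}.$$
Put $Q'=\{y\in B^+\cap B':|\Psi(y)-\Psi(x)|\le1/8\}$.

Let $f$ be a disc in $B^+$ centred in $Q'$. After a fixed rescaling it is normalized and lies in $B(p,r_0/2)$. Since $u(f(0))\ge\beta/2$, the last inequality of (2.2) gives $u\circ f\ge\beta^{3/2}$ on $\mathbb D$. For $|\xi|\le\beta^2$, the translate $f|_{\mathbb D}+\xi$ is therefore a disc in $B^+$ centred in $Q$.

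Averaging Lemma 4.3 over $\xi$ yields
$$|\widetilde\Psi(f(s))-\widetilde\Psi(f(0))|\le C\ell s,\qquad s=\beta^4.$$
Taylor's formula then gives $|\partial_1(\widetilde\Psi\circ f)(0)|\le C\ell+Cs\beta^{-3}\le C\ell$. Hence
$$|d\widetilde\Psi_y(\xi)|\le C\ell\,g_{B^+}(y,\xi)\qquad(y\in Q',\ \xi\in\mathbb R^3).$$

It follows that, for a fixed small $c_2>0$, a path in $B^+\cap B'$ that starts at $x$ and has length at most $c_2/\ell$ cannot leave $Q'$. Write $\ell(y)=\log(1/\beta(y))$. By Lemma 4.2, the endpoint $y$ of such a path satisfies
$$\log\ell(y)-\log\ell(x)\le\frac{\log3}{\ell(x)}. \tag{4.15}$$

Now take any path in $B^+\cap B'$, of length $L$, on which $u\le\varepsilon_0$. Cut it successively into arcs, giving the arc that starts at $x_i$ length $c_2/\ell(x_i)$. The last arc may be shorter. There are finitely many arcs, because $\ell$ is bounded on the path by (4.5).

By (4.15), each full arc increases $\log\ell$ by at most $C$ times its length. The last arc increases it by at most $C$. The total increase is thus at most $C(1+L)$. Finally, (4.5) gives $\log\ell=\log\log(1/u)+O(1)$.

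This proves Proposition 3.1(c) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

The case $\Omega=\mathbb R^n$ is trivial, so assume $\Omega\ne\mathbb R^n$.

For the distance between minimal surfaces in $\mathbb R^3$, the following inequality is due to Colding and Minicozzi [CM]. We prove the version needed here.

**Lemma 5.1.** *If $\Omega\subsetneq\mathbb R^n$ is minimally convex and $f$ is a conformal harmonic map into $\Omega$, then $\sqrt{\delta\circ f}$ is superharmonic.*

*Proof.* Exhaust $\Omega$ by regular sublevel sets of a smooth MPSH exhaustion function. Their boundary distances converge locally uniformly to $\delta$. We may therefore assume that $b\Omega$ is smooth, with $\nu_1+\nu_2\ge0$.

Fix $x\in\Omega$. After a similarity, $x=(0,\dots,0,1)$, the origin is a nearest boundary point, and $b\Omega$ is locally given by
$$y_n=\tfrac12\sum_i\nu_iy_i^2+O(|y'|^3).$$
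The unit ball about $x$ lies in $\Omega$, so $\nu_i\le1$. Put $k=\max(-\nu_1,0)$. Then $k\le\nu_2\le1$.

Let $\tau_1=1/(1+k)$ and $\tau_i=1$ for $i\ge2$. Measure the distance from $x+(\xi,t)$ to the boundary point with horizontal coordinates $(\tau_i\xi_i)$. Its square root is a smooth function that touches $\sqrt\delta$ from above at $x$. It has the expansion
$$1+\frac t2-\frac{t^2}8+\frac14\sum_i a_i\xi_i^2+O(|(\xi,t)|^3),\qquad a_i=(1-\tau_i)^2-\nu_i\tau_i^2 .$$
Here $a_1\le k/(1+k)\le\min(k,\frac12)$, and $a_i\le-k$ for $i\ge2$. The Hessian at $x$ is $\frac12\operatorname{diag}(a_1,\dots,a_{n-1},-\frac12)$, so any two of its eigenvalues have nonpositive sum.

Thus $\sqrt{\delta\circ f}$ is touched from above at each point by a smooth function whose Laplacian is nonpositive at that point. A continuous function with this property is superharmonic. ∎

We now use translations of minimal surfaces, a device also used in [Fo]. Let
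$$\Gamma=\{a\in\mathbb R^n:\Omega+a\subset\Omega\},\qquad K=\{a:ta\in\Gamma\text{ for all }t\ge0\},\qquad V=K\cap(-K).$$
The set $\Gamma$ is an additive semigroup, and it is closed because $\Omega$ is open. Hence $K$ is a closed convex cone, and $V$ is a linear subspace with $\Omega+V=\Omega$. Taking integer multiples shows that
$$a_j\in\Gamma\setminus\{0\},\quad a_j\to0,\quad a_j/|a_j|\to a\quad\Longrightarrow\quad a\in K. \tag{5.1}$$

Each of (1) and (2) clearly implies (3). We show that if (1) or (2) fails, then $\dim V\ge2$, so that (3) fails too.

**Suppose (2) fails.** Let $f:M\to\Omega$ be a nonconstant conformal harmonic map with $M$ parabolic. Choose an immersion point $o\in M$ and put
$$\mathcal A=\{y\in\Omega:\ y+f(M)-f(o)\subset\Omega\}.$$
For $y\in\mathcal A$, Lemma 5.1 shows that $\delta(y+f-f(o))$ is constant. Therefore $B(y,\delta(y))\subset\mathcal A$. So $\mathcal A$ is open and closed in $\Omega$. It contains $f(o)$, and hence equals $\Omega$.

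Thus $f(M)-f(o)\subset\Gamma$. By (5.1), the tangent plane of $f$ at $o$ lies in $V$.

**Suppose (1) fails.** By [DF, Theorem 4.2], hyperbolicity is equivalent to a locally uniform lower bound $g_\Omega\ge c|\cdot|$. So there are discs $f_j$ with $f_j(0)\to x\in\Omega$ and $|\partial_1f_j(0)|\to\infty$.

By the Cauchy estimates, we can choose $\sigma_j\to0$ such that the maps
$$F_j(\zeta)=f_j(\sigma_j\zeta)-f_j(0)$$
satisfy $\max_{\overline{\mathbb D}}|F_j|=1$. They are defined on discs exhausting $\mathbb C$, and $|F_j(\zeta)|\le C|\zeta|$ on $\mathbb D$.

This time, let $\mathcal A$ be the set of $y\in\Omega$ for which there is a sequence $y_j\to y$ with the following property: for every $T>1$, we have $y_j+F_j(\overline{\mathbb D}_T)\subset\Omega$ for all large $j$. Then $x\in\mathcal A$.

Let $y\in\mathcal A$, let $1<T<T'$, and let $\varepsilon>0$ be small. Apply Lemma 5.1 and the minimum principle on the annulus $\varepsilon<|\zeta|<T'$. For large $j$,
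$$\min_{\overline{\mathbb D}_T}\sqrt{\delta(y_j+F_j)}\ \ge\ \sqrt{\delta(y_j)-C\varepsilon}\ \frac{\log(T'/T)}{\log(T'/\varepsilon)} .$$
Let $j\to\infty$, then $T'\to\infty$, then $\varepsilon\to0$. We obtain
$$\liminf_{j\to\infty}\ \min_{\overline{\mathbb D}_T}\delta(y_j+F_j)\ge\delta(y). \tag{5.2}$$
Again $B(y,\delta(y))\subset\mathcal A$, and so $\mathcal A=\Omega$. Thus (5.2) holds for every $y\in\Omega$. It follows that
$$\text{every limit point of a sequence }F_j(\zeta_j),\ |\zeta_j|\le2,\text{ lies in }\Gamma. \tag{5.3}$$

Assume for contradiction that $\dim V\le1$. Choose orthonormal coordinates $a=(a',a_n)$ with $V$ contained in the last axis. The cone $K\cap V^\perp$ contains no line. So there is a linear function $L$, vanishing on $V$, with $L(a)\ge2|a|$ on this cone.

Orthogonal projection to $V^\perp$ maps $\Gamma$ into itself. By (5.1), there is therefore $r\in(0,\frac12]$ such that $L(a)\ge|a'|$ for all $a\in\Gamma$ with $|a|\le r$. The function
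$$\psi(a)=-L(a)+|a'|^2-a_n^2$$
is MPSH, and it satisfies $\psi(a)\le-|a|^2$ for these $a$.

Define on $\mathbb D_2$
$$\varphi_j=\begin{cases}\max(\psi\circ F_j,\,-r^2/2),&\text{where }|F_j|\le r,\\ -r^2/2,&\text{elsewhere.}\end{cases}$$
By (5.3), for large $j$ we have $\psi\circ F_j<-r^2/2$ wherever $|F_j|=r$. So $\varphi_j$ is continuous and subharmonic. Also $\varphi_j(0)=0$, and (5.3) gives $\sup\varphi_j\to0$.

By the maximum principle, every circle $|\zeta|=t$, $1<t<2$, contains a point where $|F_j|\ge1$. At such a point $\varphi_j=-r^2/2$. Now (2.4) gives
$$0=\varphi_j(0)\le\sup\varphi_j-\theta(1/2)\,r^2/2,$$
which is false for large $j$. Hence $\dim V\ge2$. This proves the equivalence of (1), (2) and (3).

**Convexity.** If the conditions fail, then $\Omega=\mathbb R^2\times\Omega'$ after a rotation, and $\delta$ is independent of the first factor. Apply Lemma 5.1 to the flat strips $(\mathbb R\times\{0\})\times I$, where $I$ is a segment in $\Omega'$. It shows that $\sqrt\delta$ is concave on every such segment.

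Thus $\delta\ge\min(\delta(y),\delta(y'))$ on $[y,y']$ whenever $[y,y']\subset\Omega'$. The set of pairs $(y,y')$ with $[y,y']\subset\Omega'$ is therefore closed in $\Omega'\times\Omega'$. It is also open and nonempty. Since $\Omega'$ is connected, it is convex. ∎
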